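# Exact Prediction in the CICY Landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks predict the Hodge numbers of complete intersection Calabi–Yau manifolds (CICYs) with high but imperfect accuracy, on finite lists of low dimension. We ask what can be predicted exactly when the dimension $n$ is arbitrary. For each fixed $k$, we compute $h^{1,k}$ from the configuration matrix in polynomial time, so that a network of polynomial size has accuracy 100%. The resulting rule for $h^{1,1}$ shows that its maximum is $6n+1$ for odd $n$ and $6n$ for even $n$. By contrast, the number $h^{1,n-1}$ of complex structure moduli is #P-hard to compute. Under a standard complexity assumption, networks of polynomial size cannot even reach accuracy $n^{-1/2+\delta}$ for it on an explicit distribution.

## 1 Introduction and Summary

The complete intersections in products of projective spaces form the oldest Calabi–Yau database. There are 7890 threefold configurations [2] and 921,497 fourfold configurations [5], and their Hodge numbers were obtained by computer from Koszul spectral sequences [4, 5]. He [1] proposed to learn such numbers directly from the configuration matrix. His network, trained on about half of the threefolds, returned the correct $h^{1,1}$ on 97.7% of the list.

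The proposal has since been pursued in several directions (see [9] for a recent review).

- For threefolds, Inception networks reach about 99% for $h^{1,1}$ and 50% for $h^{2,1}$ [6].
- For fourfolds, a multi-task network reaches 100%, 100%, 96% and 83% for $h^{1,1}$, $h^{2,1}$, $h^{3,1}$ and $h^{2,2}$ [7].
- For a partial list of fivefolds, $h^{1,1}$ is learnt to 96%, while $h^{1,4}$ is learnt less accurately. The Hodge diamonds were computed for 53.7% of the non-product members of this list [8].

These figures are measurements on particular lists. They give no guarantee for a new matrix, and they do not tell us whether the errors are due to the network or to the problem. We therefore take up the following

> **Question.** Which Hodge numbers can a predictor of reasonable size return exactly, for every CICY of every dimension?

Throughout, CICYs have dimension $n\ge3$ and, as usual, block-diagonal matrices (products) are excluded. The *size* $s$ of a configuration is the sum of its entries.

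**THEOREM A.** *For each fixed $k$, the number $h^{1,k}$ of a CICY of arbitrary dimension is computable in time polynomial in $s$. Consequently, for any $m,K,D$, there is a ReLU network of size polynomial in $m,K,D$ that returns $h^{1,k}$ exactly on every zero-padded $m\times K$ configuration with entries at most $D$.*

**THEOREM B.** *The largest value of $h^{1,1}$ among CICY $n$-folds is $6n+1$ if $n$ is odd and $6n$ if $n$ is even.*

For $n=3,4$ this gives, without enumeration, the maxima 19 and 24 of the two complete lists. For $n\ge5$ there is no complete list, and the values $31,36,43,\dots$ appear to be new.

**THEOREM C.** *Computing $h^{1,n-1}$ of a CICY $n$-fold is #P-hard under polynomial-time Turing reductions, even for matrices with entries in $\{0,1,2\}$.*

*Moreover, suppose that $\#\mathrm P\not\subset\mathrm{FP/poly}$, and let $0<\delta<1/2$. There is an explicit family of efficiently samplable distributions, each on matrices of one shape and one dimension $n$, with the following property. For every $b$, on infinitely many of these distributions, every Boolean circuit of size at most $n^b$ predicts $h^{1,n-1}$ with accuracy less than $n^{-1/2+\delta}$.*

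The assumption holds unless the polynomial hierarchy collapses.

Several ingredients are due to others. The diagram of a configuration, and the use of sub-diagrams in the Koszul calculation, go back to Green, Hübsch and Lütken [3, 4]. The role of del Pezzo and rational elliptic surfaces in non-favourable threefolds is described in [10]. The rank function of §2.2 is an instance of the polymatroids of [11]. Exact formulas for Hodge numbers already exist in the wider toric setting [12, 13], but they involve sums over faces of polytopes, whose number can be exponential in $s$. The complexity of other landscape problems is studied in [14]. The last step of Theorem C uses the known average-case hardness of the permanent [16, 17]. Our contributions are the polynomial-time algorithm, the sharp bound, and the reduction from the permanent.

Section 2 sets up the combinatorics and the model of a predictor. Section 3 proves the three theorems in turn, and §4 discusses their scope and some open directions.

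## 2 Diagrams, Flats and Networks

### 2.1 The Diagram

A configuration is a matrix $(q^r_j)$ of non-negative integers, with a set $R$ of $m$ rows and a set $C$ of columns. Row $r$ stands for $\mathbb P^{n_r}$, where $n_r+1=\sum_jq^r_j$, and $H_r$ denotes its hyperplane class. Column $j$ stands for a general polynomial $f_j$ of multidegree $q_j$. These polynomials cut out
$$X\subset A=\prod_r\mathbb P^{n_r},\qquad n=\dim X=\sum_r n_r-|C| .$$
For $J\subset C$ we write $q_J=\sum_{j\in J}q_j$.

The **diagram** $G$ is the bipartite multigraph on $R\sqcup C$ with $q^r_j$ edges between $r$ and $j$. It has $s$ edges. It is connected, since we exclude products. A linear equation in a single factor only lowers $n_r$, so we assume, as in the standard lists, that every vertex has degree at least 2. Since $\deg r=n_r+1$, the cycle rank of $G$ is $n+1$.

For $S\subset R$, let $C_S$ be the set of columns supported in $S$, and let $G_S$ be the subgraph induced on $S\sqcup C_S$. We call $S$ *connected* if $G_S$ is. A **leg** of $S$ is an edge from $S$ to a column outside $C_S$. Let $\ell(S)$, $\beta(S)$ and $\kappa(S)$ be the number of legs, the cycle rank of $G_S$ and the number of its components. Counting edges gives
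$$d(S):=\sum_{r\in S}n_r-|C_S|=\ell(S)+\beta(S)-\kappa(S).\tag{2.1}$$
The equations in $C_S$ define $X_S\subset\prod_{r\in S}\mathbb P^{n_r}$. By Bertini's theorem we may assume that every $X_S$ is empty or smooth of dimension $d(S)$.

Give each vertex the **weight** $\omega(v)=\deg v-2\ge0$, with the degree taken in $G$. For connected $S$,
$$\omega(G_S)=2\beta(S)-2+\ell(S)=2d(S)-\ell(S).\tag{2.2}$$
In particular $\omega(G)=2n$.

**LEMMA 2.1.** *Let $\emptyset\ne S\subsetneq R$.*

1. *Every component of $G_S$ contributes at least 1 to $d(S)$. Also $\beta(S)\le d(S)$ and $\ell(S)\le2d(S)$.*
2. *$X_S$ is non-empty and connected, and $H^i(X_S,\mathcal O)=0$ for $i>0$. Likewise $X$ is non-empty and connected, and $H^i(X,\mathcal O)=0$ for $0<i<n$.*

*Proof.* Every component has a leg, because $G$ is connected. A component without cycles has at least two legs, by (2.2). Thus $\kappa\le d$ and $\kappa\le\ell$, and (2.1) gives the remaining inequalities.

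A term $\mathcal O(-q_J)$ of the Koszul resolution has cohomology only if $q_J^r\in\{0,n_r+1\}$ for every row. Then $J$ together with its neighbours is a union of components of $G$, so $J=\emptyset$ or $J=C$. The first case contributes $\mathbb C$ in degree 0. The second occurs only for $S=R$, and contributes in degree $n$. ∎

### 2.2 Flats

We have $C_{S\cap T}=C_S\cap C_T$ and $C_{S\cup T}\supset C_S\cup C_T$. Hence $d$ is submodular:
$$d(S\cup T)+d(S\cap T)\le d(S)+d(T).$$
Define the **rank** $\rho(S)=\min_{T\supset S}d(T)$. By submodularity, a union of minimizers is a minimizer. So there is a largest one, the **closure** $\bar S$. A **flat** is a set $F=\bar F$; equivalently, $d(T)>d(F)$ for all $T\supsetneq F$. Closures are flats. A flat of rank $k$ is called a $k$-flat.

If $S$ lies in a flat $F$, then so does $\bar S$. Indeed $d(\bar S\cap F)\ge d(\bar S)$, so $d(\bar S\cup F)\le d(F)$. We shall use the following consequences freely.

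- Intersections of flats are flats.
- A set of rank $k$ lies in exactly one $k$-flat.
- Distinct 1-flats are disjoint, and distinct 2-flats meet in a 1-flat or not at all.
- The only flat of rank $n$ is $R$, and the only flat of rank 0 is $\emptyset$.

### 2.3 Neural Networks

A ReLU network is a feed-forward network with rational weights and activation $\sigma(z)=\max(z,0)$. Its size is the bit length of its description, and its output is rounded to an integer. It can be evaluated in polynomial time, so it is simulated by a Boolean circuit of polynomial size. The same holds for the usual architectures run in finite precision. Theorem C therefore applies to all of these, however they are trained.

Conversely, ReLU networks simulate circuits. On bits, NOT is $1-x$ and AND is $\sigma(x+y-1)$. An integer input $q$ is converted to bits by
$$[q\ge a]=\sigma(q-a+1)-\sigma(q-a).$$
A last linear layer assembles the output from its binary digits. Since polynomial-time algorithms have circuits of polynomial size, the second sentence of Theorem A follows from the first.

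## 3 Case Studies

### 3.1 Warm-up: Intersection Numbers, Curves and Surfaces

The number $\int_{X_S}H_{r_1}\cdots H_{r_{d(S)}}$ is the coefficient of $\prod_{r\in S}H_r^{n_r}$ in
$$H_{r_1}\cdots H_{r_{d(S)}}\prod_{j\in C_S}\Big(\sum_rq^r_jH_r\Big).$$
So it counts **selections**: sets of edges of $G_S$ with exactly one edge at each column, and exactly $n_r-\#\{i:r_i=r\}$ edges at each row $r$.

Once we decide which of the $\beta(S)$ edges outside a spanning forest are selected, the others are forced, as one sees by removing leaves one at a time. Thus *an intersection number on $X_S$ is found by checking $2^{\beta(S)}$ candidates*.

A 1-flat $L$ is connected, and $X_L\cong\mathbb P^1$ by Lemma 2.1. By (2.1) and (2.2), it is of one of two kinds:

- a **path**, with two legs, no cycle and weight 0;
- a **tadpole**, with one leg, cycle rank 1 and weight 1.

A disconnected 2-flat $F$ has two components, each with $d=1$. Then $X_F\cong\mathbb P^1\times\mathbb P^1$, and $F$ is the union of two 1-flats.

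Let $\mathcal F$ be the set of connected 2-flats. Each $F\in\mathcal F$ has $\ell\in\{1,2,3\}$ legs, cycle rank $3-\ell$ and weight $4-\ell$. For a leg $e$ at the row $r$, put $H_e=H_r$.

**LEMMA 3.1.** *For $F\in\mathcal F$, the second Betti number of $X_F$ is*
$$b(F)=\gamma_{\ell(F)}-\sum_{\text{legs }e}H_e^2,\qquad(\gamma_1,\gamma_2,\gamma_3)=(10,6,4).$$
*Here $H_e^2=0$ if the row of $e$ has rank 1, and $H_e^2\ge1$ if it has rank 2.*

*Proof.* By Lemma 2.1 and Noether's formula, $b(F)=10-K^2$. By adjunction, $-K=\sum_eH_e$. This settles the case $\ell=1$.

Let $\ell\ge2$ and fix a leg $e$. Suppose that the Koszul term $\mathcal O(-H_e-q_J)$, with $J\subset C_F$, has cohomology. Let $E$ consist of $e$ and all edges at columns of $J$. Every row that meets $E$ must then have all its edges in $E$. Since $G_F$ is connected, this holds for every row of $F$. That is impossible, because the other legs are not in $E$.

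Hence $\chi(X_F,\mathcal O(-H_e))=0$, and Riemann–Roch gives $H_e\cdot\sum_{e'\ne e}H_{e'}=2$. Summing over $e$ gives $K^2=\sum_eH_e^2+2\ell$, as required.

Finally, by Hall's marriage theorem, a selection for $H_r^2$ exists exactly when $d(S)\ge2$ for every $S\subset F$ containing $r$. Since $\overline{\{r\}}\subset F$, this says that $r$ has rank 2. ∎

### 3.2 The Hodge Numbers $h^{1,k}$

Define integers $\pi(F)$, for the flats $F\ne\emptyset,R$, by the recursion
$$\sum_{\emptyset\ne F'\subset F}(-1)^{\rho(F')-1}\pi(F')=\chi(X_F,\Omega^1)+|F|,\tag{3.1}$$
where the sum runs over flats.

**PROPOSITION 3.2.** *We have*
$$h^{1,1}(X)=m-\sum_{\rho(L)=1}\pi(L)+\sum_{\rho(F)=2}\pi(F),$$
$$h^{1,k}(X)=\sum_{\rho(F)=k+1}\pi(F)\qquad(2\le k\le n-2).$$

*Proof.* **Step 1: a vector bundle.** On $X_S$, let $Q_S$ be the cokernel of the Jacobian map
$$\bigoplus_{j\in C_S}\mathcal O(-q_j)\longrightarrow\bigoplus_{r\in S}\mathcal O(-H_r)^{n_r+1}.\tag{3.2}$$
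By the conormal and Euler sequences, this map is injective and there is an exact sequence
$$0\to\Omega^1_{X_S}\to Q_S\to\mathcal O^{\oplus S}\to0.\tag{3.3}$$
Write $Q=Q_R$. Lemma 2.1 and Hodge symmetry give
$$h^{1,1}(X)=m-h^0(Q)+h^1(Q),\qquad h^{1,k}(X)=h^k(Q)\quad(2\le k\le n-2).\tag{3.4}$$

For a flat $F\neq\emptyset,R$, the right side of (3.1) is $\chi(Q_F)$. We claim that
$$H^i(X_F,Q_F)=0\qquad\text{for }i\ge\rho(F).\tag{3.5}$$
Only $i=\rho(F)=\dim X_F$ needs proof. If $i\ge2$, then $h^{1,i}=h^{i-1,0}=0$ and $H^i(\mathcal O)=0$, so (3.3) suffices. If $i=1$, the connecting map $\mathbb C^F\to H^1(\Omega^1)$ is onto, because its image contains the ample class $\sum_r H_r$. Again (3.3) suffices.

**Step 2: a complex indexed by sets of rows.** Let $B_r$ be the homogeneous coordinate ring of $\mathbb P^{n_r}$, and let $B=\bigotimes_rB_r$. Regard (3.2), for $S=R$, as a complex of free multigraded $B$-modules in degrees $-1,0$. Let $M$ be its tensor product with the Koszul complex of the $f_j$. The sheafification of $M$ resolves $Q$. The summands of $M$ are
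$$B(-q_j-q_J)\ \text{ in degree }-1-|J|,\qquad B(-H_r-q_J)\ \text{ in degree }-|J|.$$

Let $\check C_r$ be the Čech complex of $\bigoplus_a\mathcal O(a)$ for the standard cover of $\mathbb P^{n_r}$. It contains $B_r=H^0(\check C_r)$ as a subcomplex, and $\check C_r/B_r$ has cohomology only in degree $n_r$. For $T\subset R$, put
$$\mathcal C_T=\Big(M\otimes_B\Big(\bigotimes_{r\in T}\check C_r\otimes\bigotimes_{r\notin T}B_r\Big)\Big)_{\text{multidegree }0}.$$
These are subcomplexes of $\mathcal C=\mathcal C_R$, which computes $H^*(X,Q)$.

Since $B_r$ vanishes in negative degrees, a summand $B(-a)$ contributes to $\mathcal C_T$ only if $a$ is supported in $T$. These summands form exactly the analogue of $M$ for $X_T$. Hence
$$H^*(\mathcal C_T)=H^*(X_T,Q_T),\qquad \mathcal C_\emptyset=0 .$$

Choose a graded vector space complement to $B_r$ in each $\check C_r$. This gives vector space decompositions $\mathcal C_T=\bigoplus_{S\subset T}\mathcal C^S$, where $\mathcal C^S$ uses the complement exactly at the rows of $S$. The differential maps $\mathcal C^S$ into $\mathcal C_S$. So every downward closed family of sets defines a subcomplex, and this subcomplex is filtered with subquotients $\mathcal C^S$.

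As a subquotient, $\mathcal C^S$ is given by the formula for $\mathcal C_S$ with $\check C_r/B_r$ in place of $\check C_r$. Its Čech factor has cohomology only in degree $\sum_{r\in S}n_r$. The contributing summands of $M$ have $J\subset C_S$, so they lie in degrees at least $-1-|C_S|$. Therefore
$$H^i(\mathcal C^S)=0\qquad\text{for }i<d(S)-1.\tag{3.6}$$

**Step 3: each flat contributes in one degree.** For a flat $F\neq\emptyset,R$ of rank $a$, let $\mathcal C_{<F}$ be the sum of the $\mathcal C_{F'}$ over flats $F'\subsetneq F$. Put $\mathrm{gr}_F=\mathcal C_F/\mathcal C_{<F}$. We show by induction on $a$ that $\mathrm{gr}_F$ has cohomology only in degree $a-1$.

The complex $\mathrm{gr}_F$ is filtered by the $\mathcal C^S$ with $\bar S=F$. These have $d(S)\ge a$, so (3.6) gives the vanishing in degrees below $a-1$. For $i\ge a$, consider
$$H^i(\mathcal C_F)\to H^i(\mathrm{gr}_F)\to H^{i+1}(\mathcal C_{<F}).$$
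The left term vanishes by (3.5). The right term vanishes by induction, since $\mathcal C_{<F}$ is filtered by the $\mathrm{gr}_{F'}$ with $F'\subsetneq F$. This proves the assertion. Taking Euler characteristics and comparing with (3.1) gives $\dim H^{a-1}(\mathrm{gr}_F)=\pi(F)$.

**Step 4: assembly.** Let $\mathcal C_{\le a}$ be the subcomplex defined by the sets of rank at most $a$. For $1\le a<n$,
$$\mathcal C_{\le a}/\mathcal C_{\le a-1}=\bigoplus_{\rho(F)=a}\mathrm{gr}_F .$$
Let $0\le k\le n-2$. By Step 3, $\mathcal C_{\le k}$ has no cohomology in degrees $\ge k$. By (3.6), $\mathcal C/\mathcal C_{\le k+1}$ has none in degrees $\le k$. Hence
$$H^k(X,Q)\cong H^k(\mathcal C_{\le k+1})\cong\bigoplus_{\rho(F)=k+1}H^k(\mathrm{gr}_F).$$
Now apply (3.4). ∎

**Proof of Theorem A.** Fix $k\ge1$; the case $k=0$ is Lemma 2.1. A set $S\ne R$ with $d(S)\le k+1$ has at most $2k+2$ legs. The graph $G_S$ is a union of components of what remains of $G$ when these legs are deleted, and at most $2k+3$ components remain. So all sets with $d\le k+1$ can be listed in polynomial time. Whether such a set is a flat is decided by comparing it with the other sets in the list.

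For each listed flat, Hirzebruch–Riemann–Roch expresses $\chi(X_F,\Omega^1)$ as a fixed polynomial, of weighted degree at most $k+1$, in the components of
$$c(TX_F)=\prod_{r\in F}(1+H_r)^{n_r+1}\Big/\prod_{j\in C_F}\Big(1+\sum_rq^r_jH_r\Big).$$
Its expansion has $O(m^{k+1})$ monomials. Each is evaluated in polynomial time by §3.1, because $\beta(F)\le k+1$. Then (3.1) and Proposition 3.2 give $h^{1,k}$ whenever $n\ge k+2$.

If $n=k+1$, the cycle rank of $G$ itself is $k+2$. So $\chi(X,\Omega^1)=\sum_i(-1)^ih^{1,i}$ is computed in the same way, and it determines the one remaining number $h^{1,n-1}$. If $n\le k$, then $h^{1,k}=0$. ∎

### 3.3 A Rule for the Picard Number

For a 1-flat $L$, let $\nu_L$ be the number of $F\in\mathcal F$ that contain $L$. Let $m_3$ be the number of rows of rank at least 3.

**COROLLARY 3.3.** *For every CICY,*
$$h^{1,1}=m_3+\sum_{L}(1-\nu_L)+\sum_{F\in\mathcal F}b(F).\tag{3.7}$$

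*Proof.* By (3.1), a 1-flat has $\pi(L)=|L|-1$, and a 2-flat has
$$\pi(F)=b_2(X_F)-\#\{L\subset F\}-\#\{\text{rows of rank 2 in }F\}.$$
This is zero for disconnected $F$. Each row of rank 1 lies in exactly one 1-flat, and each row of rank 2 lies in exactly one 2-flat, which is connected. Substitution in Proposition 3.2 gives (3.7). ∎

**Examples.** The $8\times8$ matrix displayed in [1, §3.2] has the columns
$$127,\quad16,\quad26,\quad38,\quad48,\quad37,\quad4557,\quad68,$$
where each column is written as the list of its rows with multiplicity. The 1-flats are the single rows $1,\dots,5$, with $\nu=1,1,2,1,0$. The members of $\mathcal F$ are $\{1,2,6\}$, $\{3,4,8\}$ and $\{3,7\}$, with $b=3,3,2$. Thus $h^{1,1}=8$, in agreement with the Hodge numbers $(8,22)$ quoted there.

Next consider the fivefold
$$\left[\begin{array}{c|cccc}\mathbb P^1&1&0&0&1\\ \mathbb P^1&0&1&0&1\\ \mathbb P^1&0&0&1&1\\ \mathbb P^2&3&0&0&0\\ \mathbb P^2&0&3&0&0\\ \mathbb P^2&0&0&3&0\end{array}\right].$$
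It has three rational elliptic surfaces with $b=10$, and one surface with $b=4$ formed by the three $\mathbb P^1$ rows. Each $\mathbb P^1$ has $\nu=2$. Thus $h^{1,1}=34-3=31$.

### 3.4 The Largest Picard Number

We prove Theorem B by distributing the terms of (3.7) over the vertices of $G$, whose total weight is $2n$. Let $t$ be the number of $F\in\mathcal F$ with exactly one leg. We shall show that
$$h^{1,1}\le5n+2t\qquad\text{and}\qquad2t\le n+1.\tag{3.8}$$
Since $t$ is an integer, these give the stated upper bound.

**Legs of 1-flats.** Let $L$ be a 1-flat, and let one of its legs end at the column $j$. If $j\in C_F$ with $F\in\mathcal F$, then $F\supset L$. There is at most one such $F$: two of them would meet exactly in $L$, which would force $j\in C_L$. Call the leg **free** if there is no such $F$.

Conversely, if $L\subset F\in\mathcal F$, then some leg of $L$ ends in $C_F$, because $G_F$ is connected. Thus $\nu_L\le\ell(L)$.

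Let $\varphi_L$ be the number of free legs of $L$. Let $\lambda_L$ be the number of pairs $(F,e)$ in which $e$ is a leg of $F\in\mathcal F$ at a row of $L$. For $F\supset L$, each leg of $L$ either ends in $C_F$ or is a leg of $F$. Summing over these $F$ gives
$$\ell(L)\,\nu_L=\ell(L)-\varphi_L+\lambda_L .$$
For a path, this says $1-\nu_L=\frac12(\varphi_L-\lambda_L)$. For a tadpole we have $\lambda_L=0$, and so $1-\nu_L=\varphi_L$.

Let $\lambda_F$ be the number of legs of $F$ at rows of rank 1. Then (3.7) becomes
$$h^{1,1}=\sum_{F\in\mathcal F}\Big(b(F)-\frac{\lambda_F}2\Big)+\sum_{\text{tadpoles}}\varphi_L+\frac12\sum_{\text{paths}}\varphi_L+m_3.\tag{3.9}$$

**LEMMA 3.4.** *Suppose that a free leg of a 1-flat $L$ ends at a column $j$ of degree 2. Then the other neighbour $r'$ of $j$ has rank at least 3.*

*Proof.* We have $r'\notin L$, since $j\notin C_L$. Suppose that $T=\overline{\{r'\}}$ has rank at most 2. If $T\cap L=\emptyset$, the column $j$ gives
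$$d(T\cup L)\le d(T)+d(L)-1=d(T),$$
which is impossible for a flat. So $L\subsetneq T$, and $r'$ has rank 2. Then $T\in\mathcal F$ and $j\in C_T$, so the leg is not free. ∎

**The first inequality.** We treat the terms of (3.9) in turn.

*(i) Surfaces.* By Lemma 3.1, each leg of $F$ lowers $b(F)-\lambda_F/2$ from $\gamma_\ell$ by at least $\frac12$. It does so by exactly $\frac12$ if its row has rank 1. For $\ell=3,2,1$ we obtain the bounds $\frac52,5,\frac{19}2$, and the weights are $1,2,3$. Hence
$$b(F)-\frac{\lambda_F}2\le\frac52\,\omega(G_F)+2\,[\ell(F)=1].\tag{3.10}$$
Two distinct graphs $G_F$ can overlap only in some $G_L$ with $\nu_L=2$. Such an $L$ is a path and has weight 0. So no weight is used twice.

*(ii) Tadpoles.* A tadpole with a free leg contributes 1 and has weight 1. It is disjoint from every $G_F$ and from every other tadpole.

*(iii) The remaining terms.* Let $U$ be the set of vertices of positive weight not used in (i) or (ii). A row of rank at least 3 has $n_r\ge3$ and lies in no 1-flat or 2-flat, so it belongs to $U$. Charge it 1.

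Consider a free leg of a path, ending at the column $j$. If $\deg j\ge3$, charge $\frac12$ to $j$. This column lies in no $G_F$ and in no tadpole, so it belongs to $U$. If $\deg j=2$, charge $\frac12$ to the row $r'$ of Lemma 3.4, which also belongs to $U$.

A vertex $v\in U$ receives at most one charge of $\frac12$ along each of its edges. Its total charge is therefore at most
$$1+\tfrac12\deg v=2+\tfrac12\omega(v)\le\tfrac52\omega(v).$$

Adding (i)–(iii) gives $h^{1,1}\le\frac52\cdot2n+2t$.

**The second inequality.** Each of the $t$ graphs $G_F$ with one leg has cycle rank 2. Suppose that two of them, $G_F$ and $G_{F'}$, overlap. They do so in a path $G_L$, and one leg of $L$ ends in $C_{F'}$ and is a leg of $F$. A cycle of $G$ through an edge of $G_L$ uses both legs of $L$, so it does not lie in $G_F$.

The $t$ cycle spaces are therefore supported on disjoint sets of edges. Since $G$ has cycle rank $n+1$, we get $2t\le n+1$. This proves (3.8).

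**Sharpness.** Let $\Gamma$ be a connected trivalent multigraph of cycle rank $n+1$, with loops allowed. Take a row $\mathbb P^2$ for each vertex and a row $\mathbb P^1$ for each edge. For each half-edge, take a column of bidegree $(1,1)$ in the two corresponding rows. This is a CICY $n$-fold.

Every row has rank at most 2 and every column has degree 2. So $m_3=0$, and by Lemma 3.4 there are no free legs.

No $F\in\mathcal F$ has a leg at a $\mathbb P^2$ row. Otherwise we could add the $\mathbb P^1$ at the other end of that column without increasing $d$. So all legs are at rows of rank 1, and (3.10) is an equality.

Every $\mathbb P^2$ row lies in some $F\in\mathcal F$. This is clear if it has rank 2. If it has rank 1, its closure has positive weight, so it is a tadpole, and the leg of this tadpole is not free. Thus the graphs $G_F$ carry all the weight, and (3.9) gives $h^{1,1}=5n+2t$.

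Put $k=\lfloor(n+1)/2\rfloor$. Take a tree whose inner vertices are trivalent, with $k$ leaves if $n$ is odd and $k+1$ leaves if $n$ is even. At each of $k$ leaves, attach a triangle with one doubled edge, at its vertex of degree 2. If a leaf remains, attach a loop to it. The resulting graph $\Gamma$ is trivalent of cycle rank $n+1$.

For each triangle, its three vertices, its four edges and the adjacent edge of the tree form a set of rows with $d=11-9=2$ and $\beta=2$. A 1-flat has cycle rank at most 1, as does each component of a disconnected 2-flat. So the closure of this set is a member of $\mathcal F$ with cycle rank 2, that is, with one leg. Different triangles give different members, since no member has cycle rank 4. Hence $t\geq k$, and $h^{1,1}=5n+2k$. This completes the proof of Theorem B. ∎

### 3.5 A Hard Case: Complex Structure

The algorithm of §3.2 becomes slower as $k$ grows. We now show that the last number in the row, $h^{1,n-1}=h^1(X,TX)$, encodes the permanent.

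Let $N\ge2$, let $p$ be an odd prime, and put $x=(2N+1)p$. For $w\in\{1,\dots,p\}^{N\times N}$, define a configuration $X_w$ with rows $u_1,\dots,u_N,v_1,\dots,v_N$ and the following columns:

- one column $\mathbf 1=(1,\dots,1)$;
- for each $i,j$, exactly $2w_{ij}$ bilinear columns $H_{u_i}+H_{v_j}$;
- for each row $r$, exactly $c_r$ quadrics $2H_r$, where
$$c_{u_i}=\frac{x-1}2-\sum_jw_{ij},\qquad c_{v_j}=\frac{x-1}2-\sum_iw_{ij}.$$

Each $c_r$ is at least $(p-1)/2$. Every row sums to $x$, and there are $N(x-1)+1$ columns. So $X_w\subset(\mathbb P^{x-1})^{2N}$ is a CICY of dimension
$$n=N(x-1)-1\le3N^2p .$$
Neither the dimension nor the shape of the matrix depends on $w$.

**PROPOSITION 3.5.** *We have*
$$h^{1,n-1}(X_w)\equiv(-2)^N\operatorname{per}(w)+2N-1-4\sum_{i,j}w_{ij}^2-\sum_rc_r^2\pmod p.\tag{3.11}$$

*Proof.* Let $a$ be one of the $H_r$, or the multidegree of a column. We first claim that no Koszul term $\mathcal O_A(a-q_J)$ has higher cohomology.

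Suppose that one does. Then some row has degree at most $-x$. At that row, $a$ vanishes and $J$ contains all the adjacent columns. In particular $a\ne\mathbf 1$, and $J$ contains the column $\mathbf 1$.

Every row outside the support of $a$ now has negative degree. For the cohomology to be non-zero, each such row must have degree $-x$. So $J$ contains every column that meets a row outside the support of $a$.

Take a row $r$ in the support of $a$. Since $N\ge2$, it shares at least two bilinear columns with a row outside the support. Hence $q_J^r\ge3>a^r\ge1$. The degree at $r$ then lies strictly between $-x$ and 0, so all cohomology vanishes. This contradiction proves the claim.

It follows that $H^i(X_w,\mathcal O(a))=0$ for $i>0$, and that
$$h^0(X_w,\mathcal O(a))=\sum_J(-1)^{|J|}h^0(A,\mathcal O(a-q_J)).$$
Explicitly,
$$h^0(H_r)=x,\qquad h^0(H_{u_i}+H_{v_j})=x^2-2w_{ij},\qquad h^0(2H_r)=\binom{x+1}2-c_r,$$
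$$h^0(\mathbf 1)=-1+\sum_{J}(-1)^{|J|}x^{2N-2|J|}.$$
The last sum runs over sets $J$ of bilinear columns with pairwise disjoint supports. Modulo $p$, only the perfect matchings survive, and there are $2^N\operatorname{per}(w)$ of them.

The Euler sequence gives $h^0(TA|_{X_w})=2N(x^2-1)$ and $H^1(TA|_{X_w})=0$. Also $H^0(TX_w)=H^0(\Omega^{n-1})=0$. The normal bundle sequence therefore gives
$$h^{1,n-1}(X_w)=\sum_{j\in C}h^0(q_j)-2N(x^2-1).$$
Reducing modulo $p$ gives (3.11). ∎

**Proof of Theorem C.** Computing the permanent of a 0/1 matrix is #P-hard [15]. Given such a matrix of order $N$, replace its zeros by $p$ to obtain $w$. The configuration $X_w$ has size polynomial in $N$ and $p$, and by (3.11) its Hodge number determines the permanent modulo $p$.

For any fixed $a\ge2$ and large $N$, the interval $[N^a,2N^a]$ contains at least $N$ primes, and their product exceeds $N!$. The Chinese remainder theorem then recovers the permanent. This proves the first assertion.

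For the second, we use the polynomial reconstruction theorem of Sudan, Trevisan and Vadhan [17], in its non-uniform form:

> There is a constant $c_0$ with the following property. Let $P:\mathbb F_p^{\,l}\to\mathbb F_p$ be a polynomial of total degree at most $d$. Suppose that a Boolean circuit of size $z$ agrees with $P$ on a fraction at least $\varepsilon>c_0\sqrt{d/p}$ of the inputs. Then some circuit of size polynomial in $z,l,d,1/\varepsilon$ and $\log p$ computes $P$ on every input.

Choose an integer $a\ge2$ with $\delta(a+2)\ge2$. For each $N\ge2$ and each prime $p\in[N^a,2N^a]$, take the distribution of $X_w$ with $w$ uniform. Suppose that for some $b$, and for all but finitely many of these distributions, a circuit of size at most $n^b$ has accuracy at least $\varepsilon=n^{-1/2+\delta}$.

By (3.11), we obtain circuits of size polynomial in $N$ that agree with the permanent on a fraction at least $\varepsilon$ of $\mathbb F_p^{N\times N}$. The permanent has degree $N$. Since $n\le6N^{a+2}$, for large $N$ we have
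$$\varepsilon\ \ge\ \tfrac13N^{-(a+2)/2+2}\ =\ \tfrac13N^{1/2}\,N^{(1-a)/2}\ >\ c_0\sqrt{N/p}.$$
So for each of these primes, a circuit of polynomial size computes the permanent modulo $p$ on every input. Chinese remaindering gives circuits of polynomial size for the 0/1 permanent. Hence $\#\mathrm P\subset\mathrm{FP/poly}$, contrary to the assumption. ∎

## 4 Conclusions and Prospectus

The two ends of the row $h^{1,1},\dots,h^{1,n-1}$ of the Hodge diamond behave very differently. For fixed $k$, the number $h^{1,k}$ is determined by pieces of the diagram that have few loops and are cut off by few edges. A predictor of polynomial size can find these pieces, and it then makes no errors. In particular, the quantity $h^{1,1}$ learnt in [1] obeys the rule (3.7) in every dimension, and we know its maximum. The number $h^{1,n-1}$ depends on the whole diagram and is at least as hard to compute as the permanent.

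The results have limits. Theorem A constructs a network, but does not show that gradient descent finds it. Theorem C is asymptotic in $n$ and concerns exact prediction. It says nothing about regression error, and it does not explain the accuracies observed on a fixed list. On threefolds, for instance, Theorem A with $k=2$ gives $h^{2,1}$ exactly.

Several questions remain.

- Is every $h^{p,q}$ with $p+q$ fixed computable in polynomial time? Exterior powers of $Q$ admit a filtration by flats, but the concentration in one degree used in §3.2 can fail.
- Can $h^{1,n-1}$ be approximated to small relative error in polynomial time? The high $R^2$ scores and lower exact accuracies reported in [8] suggest that it might.
- Which integers below the bound of Theorem B occur as $h^{1,1}$? Formula (3.7) makes this a question about graphs.
- Can a network that acts on the diagram learn the rule (3.7) from threefolds and fourfolds, and then apply it in higher dimensions? Theorem A supplies exact labels for such a test.
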